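# Recurrence quantification analysis in near-linear time with guaranteed accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sampling the lines of a recurrence plot can shorten recurrence quantification analysis (RQA) considerably. The existing scheme, however, has no error bound, and it needs quadratic time to estimate the line length entropy of a periodic signal. We give a sampling scheme whose cost bound does not depend on how rare or how long the lines are. For any $N$ states in fixed dimension, under the maximum or Manhattan norm, it draws about $M$ lines with their exact lengths in expected time $O(N\,\mathrm{polylog}\,N+M\log N)$. Recurrence rate, determinism, mean line length, laminarity and trapping time are obtained exactly. The entropy has expected error at most $8N/M$, and a similar bound holds for the entire histogram. For the Euclidean norm the same guarantees are reached in strongly subquadratic time, with exponent arbitrarily close to $3/2$ in three dimensions. For an arbitrary norm, time $N+L^2$ suffices up to logarithms, where $L$ is the mean line length. We prove that the $L^2$ term is unavoidable for methods based on recurrence tests.

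## 1 Introduction

The energy spent on an analysis grows with the number of operations it performs. For long records, the most effective saving is therefore a lower order of complexity. RQA is a natural target: its measures derive from the line structures of an $N\times N$ recurrence plot (RP) [1], and they are often evaluated many times within a larger workflow.

Several routes to faster RQA have been explored. Parallel implementations distribute the $O(N^2)$ operations without reducing their number [2]. Discretising the phase space gives several measures in time $O(N\log N)$, but they are exact only for a vanishing threshold [3]. Microstate methods infer measures from small random sub-matrices of the RP [4, 5]. Most recently, Marwan [6] combined a direct line count that does not store the RP (RQA_woRP) with a sampler (RQA_Samp). The sampler draws index pairs until it meets the start of a line and then follows that line to its end. It performed very well for the determinism of the Rössler system. The study also found that it can be slower than the standard method on periodic data, and it left open how many lines to sample for non-stationary data.

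Here we replace this sampler by one with a proven running time and a proven error for **every** time series. No stationarity, mixing or smoothness is assumed. Under the maximum norm, the whole line length histogram and its entropy are obtained to accuracy $\delta$ in time $(N/\delta)\,\mathrm{polylog}\,N$. To our knowledge, no strongly subquadratic worst-case bound has been published for these two quantities.

The tools come from elsewhere. We use range searching [7, 8] and linear hashing [9]. Amossen, Campagna and Pagh [10] showed that pairs with a small additive hash value can be listed without visiting all pairs, and sampling by residue classes is used in approximate string matching [11]. Our anchors are the splitting points of an interval tree [12]. The exact evaluation of the count-based measures is essentially known: they are functions of correlation sums [13], and such sums can be found by range counting [14]. The new step is to select the start and the end of the *same* random line together, without following the line. The error bounds and the lower bound build on this.

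## 2 Recurrence Plots and Recurrence Quantification Analysis

For states $\vec x(1),\dots,\vec x(N)\in\mathbb R^d$ and a threshold $\varepsilon>0$, put $R(i,j)=1$ if $\|\vec x(i)-\vec x(j)\|\le\varepsilon$, and $R(i,j)=0$ otherwise. We call $i$ the row. Evaluating one entry is a *recurrence test*.

A *line* is a maximal run of ones in direction $(1,\kappa)$ whose length is at least a minimal length $m\ge1$. The usual choice is $m=2$.

- For diagonal lines, $\kappa=1$. By symmetry we consider only $j-i>w$, where $w\ge0$ is the Theiler window.
- For vertical lines, $\kappa=0$, and we consider the whole matrix.

In both cases the *track* $k=j-\kappa i\in\{1,\dots,N\}$ is constant along a line.

Let $P(\ell)$ be the number of lines of length $\ell$, and set

$$K=\sum_\ell P(\ell),\qquad Q=\sum_\ell \ell P(\ell)\le N^2,\qquad p(\ell)=\frac{P(\ell)}K .$$

We assume $K>0$. Let $Q_1$ be the value of $Q$ for $m=1$. It counts the recurrence points and so gives the recurrence rate RR. The other measures are

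$$DET=\frac{Q}{Q_1},\qquad L=\frac QK,\qquad ENTR=-\sum_\ell p(\ell)\ln p(\ell).$$

For $\kappa=0$, the first two are the laminarity LAM and the trapping time TT.

We measure the errors of an estimated histogram $\hat P$ and an estimated entropy by

$$e_P=\frac1K\sum_\ell|\hat P(\ell)-P(\ell)|,\qquad e_H=|\widehat{ENTR}-ENTR| .$$

Finally, $H_N=\sum_{\ell\le N}1/\ell\le1+\ln N$.

## 3 Optimisation Strategies

We count operations on real numbers and indices at unit cost. The dimension $d$, the minimal length $m$ and the norm are fixed. Expectations refer only to the random choices of the algorithm.

RQA_Samp needs of order $N^2/K$ draws per line, so its cost for $M$ lines is of order $MN^2/K$. This is linear for $M\propto N$ only if $K$ is of order $N^2$.

Consider, for example, a signal of period $b$ whose $b$ states are pairwise more than $\varepsilon$ apart. For $w=0$ its lines are full diagonals, all of different lengths, so $ENTR=\ln K$. The entropy of $M$ sampled lines is at most $\ln M$. An error of at most $\delta$ therefore requires $M\ge e^{-\delta}K$, which costs $\Omega(N^2)$ draws.

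Finding the starts quickly removes only part of the difficulty, because following $M$ lines still costs about $ML$ steps. Determining the length of a line from a *prescribed* start includes the longest common extension problem with wildcards, for which conditional lower bounds are known [15]. We avoid this problem by adapting the sample to the search.

### 3.1 Line Counts without RP

Pad the series at both ends with $m$ dummy states, each more than $\varepsilon$ away from all other states. Let $1\le i,j\le N$, with $j>i+w$ if $\kappa=1$. The pair $(i,j)$ is the first point of a line (a *start*) exactly when

$$R(i-1,j-\kappa)=0,\qquad R(i+u,j+\kappa u)=1\quad(0\le u<m).\tag{1}$$

It is the last point of a line (an *end*) exactly when

$$R(i+1,j+\kappa)=0,\qquad R(i-u,j-\kappa u)=1\quad(0\le u<m).\tag{2}$$

Each condition involves only $m+1$ recurrence tests, whatever the length of the line.

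A norm is *polyhedral* if it is the maximum of the absolute values of $f$ linear forms. The maximum norm has $f=d$, and the Manhattan norm has $f=2^{d-1}$. For any fixed $\eta>0$, define

$$T_0=\begin{cases}N\log^{(m+1)f+2}N&\text{for a polyhedral norm,}\\[2pt] N^{2d/(d+1)+\eta}&\text{for the Euclidean norm, } d\ge2.\end{cases}$$

**Lemma 1.** *Give each column $j$ a number $\beta(j)$, and each row $i$ a set $J(i)$ that is a union of at most two intervals. The starts $(i,j)$ with $\beta(j)\in J(i)$ can be counted row by row in expected time $O(T_0)$. They can be listed in expected time $O(T_0+Z)$, where $Z$ is their number. The same holds for ends. For polyhedral norms the procedure is deterministic and uses $O(N)$ working memory.*

This is an application of range searching, detailed in the Appendix.

Take $J(i)=\mathbb R$, and let $n_s(i)$ and $n_e(i)$ be the numbers of starts and ends in row $i$. A line occupying rows $s,\dots,e$ has length $e-s+1$. Hence

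$$K=\sum_i n_s(i),\qquad Q=K+\sum_i i\,\bigl(n_e(i)-n_s(i)\bigr).\tag{3}$$

Repeating the count with $m=1$ gives $Q_1$. Thus RR, DET, $L$, LAM and TT are obtained **exactly** in time $O(T_0)$.

### 3.2 Anchor-based Line Sampling (RQA_Anchor)

A positive integer $r$ has *level* $t$ if it is an odd multiple of $2^t$. Its *window* is

$$W_r=\{i:|i-r|<2^t\}.$$

Windows of equal level are disjoint, and every element of $W_r$ other than $r$ has level below $t$.

Consider a line occupying rows $s,\dots,e$. Let $r$ be one of these rows with the highest level, say $t$. The numbers $r\pm2^t$ are multiples of $2^{t+1}$, so they lie outside $[s,e]$. Consequently

$$[s,e]\subseteq W_r,\tag{4}$$

and $r$ is unique. We call $(r,k)$ the *anchor* of the line, where $k$ is its track. An anchor specifies a point of its line, so different lines have different anchors.

Given a target sample size $M\ge1$, the algorithm proceeds as follows.

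1. Compute $K$ by Eq. (3). Choose a prime $q$ with $N<q\le2N$, and set $\theta=\min\{q,\lceil qM/K\rceil\}$ and $\rho=\theta/q$.
2. Draw $a,b_1,\dots,b_N$ independently and uniformly from $\{0,\dots,q-1\}$. Call a pair $(r,k)$ *active* if $(ak+b_r)\bmod q<\theta$. The active pairs are never enumerated.
3. For each level $t=0,\dots,\lfloor\log_2N\rfloor$:
   - (a) List all starts and ends $(i,j)$ such that $i\in W_r$ for some $r\le N$ of level $t$ and $(r,j-\kappa i)$ is active.
   - (b) Sort them by track and then by row, placing a start before an end in case of a tie.
   - (c) Whenever a start in row $s$ is immediately followed by an end in row $e$, on the same track and in the same window $W_r$, output that line if $s\le r\le e$.

**Theorem 1.** *For a polyhedral or the Euclidean norm and every time series, RQA_Anchor outputs a set of lines with their exact end points. Each line is selected with the same probability $\rho\ge\min\{1,M/K\}$, and the selections are pairwise independent. The expected time is*

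$$O\bigl((T_0+M)\log N\bigr).$$

*For polyhedral norms the expected memory is $O(N+M)$.*

*Proof.* **Output.** Fix an active pair $(r,k)$. Step (a) lists all starts and ends on track $k$ within $W_r$. The lines on one track are disjoint intervals. A start immediately followed by an end therefore delimits one complete line, and every line contained in $W_r$ appears in this way.

If such a line contains $r$, its anchor is $(r,k)$, because $r$ has the highest level in $W_r$. Conversely, a line with anchor $(r,k)$ lies in $W_r$ by Eq. (4). So the output consists of exactly the lines with an active anchor, each listed once.

**Distribution.** Each value $(ak+b_r)\bmod q$ is uniform. Take two different anchors $(r,k)$ and $(r',k')$. If $r\ne r'$, the two values are independent because $b_r$ and $b_{r'}$ are independent and uniform for every fixed $a$. If $r=r'$, then $k\not\equiv k'\pmod q$. The map $(a,b_r)\mapsto(ak+b_r,\,ak'+b_r)$ is then a bijection modulo $q$, and the values are again independent.

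**Time.** At a given level, row $i$ belongs to at most one window $W_r$. Put $\beta(j)=aj\bmod q$. The activity condition becomes

$$\bigl(\beta(j)+b_r-a\kappa i\bigr)\bmod q<\theta .$$

It requires $\beta(j)$ to lie in a cyclic interval that depends only on $i$. This is a union $J(i)$ of at most two ordinary intervals. For rows in no window, take $J(i)=\emptyset$. Lemma 1 therefore performs step (a).

There are $K$ starts and $K$ ends, and each is listed at this level with probability at most $\rho$. The expected number listed is at most

$$2\rho K\le2(M+K/q)\le2(M+N).$$

With radix sorting, steps (b) and (c) take time linear in $N$ plus this number. Summing over the levels gives the time bound. The lists are discarded after each level, which gives the memory bound. ∎

### 3.3 Accuracy of the Histogram and the Entropy

Let $\hat P(\ell)$ be the number of sampled lines of length $\ell$, divided by $\rho$. Let $\widehat{ENTR}$ be the ordinary entropy of the sampled lengths, taken as zero for an empty sample.

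**Lemma 2.** *Suppose the lines are selected pairwise independently, each with probability $\rho>0$. Put $\sigma^2=(1-\rho)/(\rho K)$, and let $n_0$ be the number of distinct line lengths in the RP. Then $\hat P$ is unbiased, and*

$$\mathbb E\,e_P\le\sigma\sqrt{LH_N},\qquad \mathbb E\,e_H\le5\sigma\sqrt L+\min\bigl\{3.5\,\sigma^2n_0,\ 4\sigma\sqrt L\,H_N\bigr\}.\tag{5}$$

The proof is in the Appendix. Combining the lemma with Theorem 1 gives the main result.

**Theorem 2.** *For every time series, the estimates of RQA_Anchor satisfy*

$$\boxed{\ \mathbb E\,e_P\le\frac{\sqrt{QH_N}}{2M}\le\frac{N\sqrt{H_N}}{2M},\qquad \mathbb E\,e_H\le\frac{8\sqrt Q}{M}\le\frac{8N}{M}.\ }$$

*They are exact if $M\ge K$. In particular, for a polyhedral norm, both expected errors are at most $\delta\in(0,1)$ after expected time*

$$O\!\left(N\log^{(m+1)f+3}N+\delta^{-1}N\log^{3/2}N\right).$$

*For the Euclidean norm, the first term is replaced by $N^{2d/(d+1)+\eta}$.*

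*Proof.* If $M\ge K$, then $\rho=1$ and every line is output. Otherwise $\rho K\ge M$, so $\sigma^2\le1/M$ and

$$\sigma^2L=\frac{\rho(1-\rho)\,Q}{(\rho K)^2}\le\frac{Q}{4M^2}.$$

Distinct lengths add up to at most $Q$, so $n_0\le\sqrt{2Q}$. Insert these bounds into Eq. (5), and note that $5/2+3.5\sqrt2<8$. For the last statement, take $M=\lceil8N\sqrt{H_N}/\delta\rceil$. In the Euclidean case the extra logarithm is absorbed by the choice of $\eta$. ∎

The worst-case error thus falls like $1/M$, faster than the usual Monte Carlo rate $M^{-1/2}$. The reason is the constraint $KL\le N^2$. If there are many lines, they are short and their histogram is easy to estimate. If they are long, there are few of them, and the sample covers a large share.

Since $K$ and $Q$ are known before sampling, the required $M$ can be fixed in advance. By Markov's inequality, the median of $O(\log(1/\gamma))$ independent entropy estimates has error at most $4\delta$ with probability at least $1-\gamma$.

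### 3.4 Arbitrary Norms (RQA_Grid)

For other norms we combine line following with the classical grid search for neighbours [16]. After rescaling the norm and $\varepsilon$, we may assume

$$\|z\|_\infty\le\|z\|\le C\|z\|_\infty$$

for a known integer $C$. Beyond this, the norm is used only through recurrence tests.

**Theorem 3.** *For diagonal lines and any budget $T\ge(w+1)N$, one can obtain in expected time $O(N\log N+T)$ estimates with*

$$\mathbb E\,e_P\le L\sqrt{H_N/T},\qquad\mathbb E\,e_H\le9LH_N/\sqrt T .$$

*Proof.* Sort the vectors $(\vec x(i),\dots,\vec x(i+m-1))$, $1\le i\le N-m+1$, into cubic cells of side $\varepsilon/C$. Call $(i,j)$ a *candidate* if the cells of $i$ and $j$ differ by at most $C$ steps in every coordinate. Let $\Gamma$ be the number of candidates, and put $g=(2C+1)^{md}$.

The first $\ell-m+1\ge\ell/m$ points of a line of length $\ell$ are candidates. In particular every start is a candidate, and $Q\le m\Gamma$.

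Conversely, a pair in the same cell with $j-i>w$ lies on a line. Write $n_z$ for the occupation of cell $z$. Using $n_zn_{z'}\le(n_z^2+n_{z'}^2)/2$, we get

$$\Gamma\le g\sum_z n_z^2\le g\bigl(2Q+(2w+1)N\bigr).\tag{6}$$

The candidates form $O(N)$ products of two cells, which are found in time $O(N\log N)$. Select each candidate independently with probability $\rho=\min\{1,4gT/\Gamma\}$, by making geometrically distributed jumps through these products. Test each selected pair for being a start, and if it is one, follow its line. The expected additional cost is $O(N+\rho\Gamma+\rho Q)=O(T)$.

If $\rho=1$, the result is exact. Otherwise $\Gamma>4gT\ge2g(2w+1)N$, and Eq. (6) gives $\Gamma\le4gQ$. Hence $\rho\ge T/Q$ and $\sigma^2L\le L^2/T$. Lemma 2 completes the proof. ∎

### 3.5 Efficiency by computation time

Table 1 collects the bounds.

**Table 1.** Running times and guarantees. Times and errors of the randomised methods are expectations.

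| Method | Norm | Time | Guarantee for ENTR |
|---|---|---|---|
| RQA_woRP [6] | any | $\Theta(N^2)$ | exact |
| RQA_Samp [6] | any | $\Theta(MN^2/K)$ | none given; needs $\Omega(N^2)$ time on the periodic example |
| RQA_Anchor | polyhedral | $O(N\,\mathrm{polylog}\,N+M\log N)$ | error $\le8N/M$ |
| RQA_Anchor | Euclidean | $O(N^{2d/(d+1)+\eta}+M\log N)$ | error $\le8N/M$ |
| RQA_Grid | any | $O(N\log N+T)$ | error $\le9LH_N/\sqrt T$ |

On the periodic example, $K\le N$, so RQA_Anchor with $M=N$ returns the exact histogram.

Two of these bounds cannot be substantially improved.

**Theorem 4.** *Let $w=0$, and consider any randomised algorithm that guarantees $\mathbb E\,e_P\le10^{-3}$ for diagonal lines.*

*(a) On some scalar series it must read $\Omega(N)$ values in expectation.*

*(b) Suppose it works for all norms on $\mathbb R^3$ with $C=4$ and learns about the norm only through recurrence tests. Let $h\ge m$ be a multiple of $64$, and let $N\ge8h+1$. Then there is an input with $h\le L\le4h$ on which it makes more than $h^2/2^{14}$ tests in expectation.*

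The proof is in the Appendix. By (a), the time in Theorem 2 is optimal up to logarithms for polyhedral norms and fixed small $\delta$. By (b), the $L^2$ dependence of the budget in Theorem 3 is necessary.

Taking $h$ proportional to $N$ in (b) gives a quadratic lower bound. It applies to every scheme that only inspects entries of the RP, including adaptive versions of RQA_Samp and of microstate sampling. A subquadratic worst-case method must exploit the specific form of the norm, as Lemma 1 does.

## 4 Discussion and conclusion

RQA_Anchor draws a uniform sample of lines, with exact lengths, at logarithmic cost per line after a setup cost that is near-linear for polyhedral norms. The guarantee covers periodic, chaotic, noisy and non-stationary data alike. It also answers the question of the sample size raised in [6]: $M\ge8\sqrt Q/\delta$ always suffices for an expected entropy error of at most $\delta$. At constant power draw, the bounds on time are also bounds on energy.

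The algorithm returns end points as well as lengths. For any function $F$ of a line, the sum of $F/\rho$ over the sample is an unbiased estimate of the sum of $F$ over all lines. Its variance is $\frac{1-\rho}{\rho}\sum F^2$. Corrections that act on individual lines, such as discarding lines that touch the border [17], can therefore be applied directly to the sample.

The results have limits. They are operation counts, and no implementation has been timed. The logarithmic exponent grows with $d$ and $m$, so the simpler methods of [6] may well remain faster for moderate $N$, especially when only DET is needed. The longest line is guaranteed only for $M\ge K$, and network measures are not treated. For the Euclidean norm, Theorem 3 gives near-linear time at fixed accuracy and Theiler window when $L=O(\sqrt N)$. Whether near-linear time is possible for all Euclidean data remains open.

## Appendix

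### Proof of Lemma 1

**Polyhedral norms.** Replace each state by the values of the $f$ linear forms. The norm becomes the maximum norm on $\mathbb R^f$. Represent column $j$ by the point

$$\bigl(j,\ \beta(j),\ \vec x(j-\kappa),\ \vec x(j),\dots,\vec x(j+\kappa(m-1))\bigr)\in\mathbb R^D,\qquad D=(m+1)f+2 .$$

For fixed $i$, each condition $R=1$ in Eq. (1) confines $f$ coordinates to a box. The condition $R=0$ confines $f$ coordinates to the complement of a box. This complement is a disjoint union of $2f$ unbounded boxes, classified by the first violated coordinate and its side. The Theiler window and $J(i)$ restrict the first two coordinates. Thus row $i$ corresponds to $O(1)$ disjoint boxes in $\mathbb R^D$. Ends are treated in the same way with Eq. (2).

For $n$ points and boxes in $\mathbb R^D$, counting the points in every box takes time $O(n\log^Dn)$, and listing them takes $O(Z)$ more [7]. We recall the argument, which also gives linear memory.

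For $D=0$, every box contains every point. For $D\ge1$, build a balanced binary tree on the points sorted by their last coordinate. The last interval of a box selects a disjoint union of subtrees, at most two at each depth. At each node, solve the $(D-1)$-dimensional problem for its points and the boxes assigned to it. The subproblems at one depth have total size $O(n)$, and there are $O(\log n)$ depths. Processing one depth at a time proves the claim by induction.

**Euclidean norm.** We use the multi-level structure of Agarwal, Aronov, Ezra, Katz and Sharir [8, Appendix A]. Suppose the relation between objects and queries is a fixed Boolean combination of polynomial inequalities of bounded degree. Suppose each inequality involves at most $d$ parameters of the object and at most $d$ of the query. Then, for $n$ objects and any $s\in[n,n^d]$, expected preprocessing time $O(sn^\eta)$ allows counting queries in time $O(n^{1+\eta}/s^{1/d})$. Reporting adds time linear in the output. As in [8], algebraic operations of bounded degree are counted at unit cost.

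Our objects are the columns, and our queries are the rows. Each test in Eqs. (1) and (2) is a quadratic inequality involving one state from each side. The remaining inequalities involve one parameter from each side. Taking $s=N^{2d/(d+1)}$ and making $O(N)$ queries proves the lemma. ∎

### Proof of Lemma 2

By pairwise independence, for any function $F$ of the length, the variable $\sum_\ell F(\ell)\hat p(\ell)$ with $\hat p=\hat P/K$ has

$$\text{mean}\ \sum_\ell F(\ell)p(\ell)\qquad\text{and variance}\ \ \sigma^2\sum_\ell F(\ell)^2p(\ell).\tag{7}$$

In particular, $\hat p(\ell)$ has mean $p(\ell)$ and variance $\sigma^2p(\ell)$. The Cauchy–Schwarz inequality gives

$$\sum_\ell\sqrt{p(\ell)}\le\Bigl(\sum_\ell\ell p(\ell)\Bigr)^{1/2}\Bigl(\sum_{\ell\le N}\frac1\ell\Bigr)^{1/2}=\sqrt{LH_N}.\tag{8}$$

This proves the bound on $e_P$.

For the entropy, all sums run over lengths with $p(\ell)>0$. Write $S=ENTR$, $\hat S=\widehat{ENTR}$ and $y=\sum\hat p$. By Eq. (7), $y$ has mean $1$ and variance $\sigma^2$. We have the identity

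$$y(\hat S-S)=A-B,\qquad A=\sum\hat p\,(-\ln p-S),\qquad B=\sum\hat p\ln\frac{\hat p}{yp},$$

in which all terms vanish for an empty sample.

**The term $A$.** By Eq. (7), $A$ has mean zero and variance at most $\sigma^2\sum p\ln^2p$. On $(0,1]$ we have $u^{1/3}\ln^2u\le(6/e)^2$. Hölder's inequality then gives

$$\sum p\ln^2p\le(6/e)^2\sum p^{2/3}\le(6/e)^2L^{2/3}\Bigl(\sum_\ell\ell^{-2}\Bigr)^{1/3}\le6L .$$

Hence $\mathbb E|A|\le\sigma\sqrt{6L}$.

**The term $B$.** It equals $y$ times a relative entropy, so $B\ge0$. Moreover, $B=\sum\hat p\ln(\hat p/p)-y\ln y$, and $\mathbb E[y\ln y]\ge0$ by convexity. For each $\ell$, apply Jensen's inequality under the probability measure with density $\hat p/p$. This yields

$$\mathbb E\Bigl[\hat p\ln\frac{\hat p}p\Bigr]\le p\ln\frac{\mathbb E\,\hat p^2}{p^2}=p\ln\Bigl(1+\frac{\sigma^2}p\Bigr).$$

Since $\ln(1+u)\le\min\{u,\sqrt u\}$, Eq. (8) gives

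$$\mathbb E B\le\min\bigl\{\sigma^2n_0,\ \sigma\sqrt{LH_N}\bigr\}.$$

**Conclusion.** If $y\ge1/2$, then $e_H\le2(|A|+B)$. The event $y<1/2$ has probability at most $\min\{4\sigma^2,2\sigma\}$, by the Chebyshev and Markov inequalities. On this event $e_H\le\ln n_0$, because both entropies lie in $[0,\ln n_0]$. Therefore

$$\mathbb E\,e_H\le2\sqrt6\,\sigma\sqrt L+2\,\mathbb EB+\min\{4\sigma^2,2\sigma\}\ln n_0 .$$

Using $\ln n_0\le n_0/e$ gives the first alternative in Eq. (5). Using $\ln n_0\le H_N$ and $L,H_N\ge1$ gives the second. ∎

### Proof of Theorem 4

**(a)** A constant series has one line of each length $m,\dots,N-1$. Replace one value in the middle third by a distant outlier. Then no line is longer than $2N/3$, and there are at most $3N$ lines.

The two histograms differ by at least $N/3-1$ in total. For large $N$ this exceeds $(N+3N)/20$, so no output has $e_P\le1/20$ for both inputs. By Markov's inequality, the algorithm distinguishes them with probability at least $0.98$. When the position of the outlier is uniformly random, this takes $\Omega(N)$ reads.

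**(b) The data.** Put $\nu=h/64$, $n=4h$, $\varepsilon=1$ and $\xi_s=s/(10n)$. For $1\le s\le n$, define two clusters by

$$\vec x(s)=(-\xi_s,\,0,\,\xi_s^2),\qquad\vec x(n+1+s)=(0,\,\xi_s,\,1-\xi_s^2).$$

For all other indices, including $n+1$, put $\vec x(i)=(3i,0,0)$. The differences between the clusters are

$$v(s,s')=(\xi_s,\ \xi_{s'},\ 1-\xi_s^2-\xi_{s'}^2).$$

By strict convexity of $z_1^2+z_2^2$, they are distinct extreme points of the body

$$\Lambda=\{z:|z_3|+z_1^2+z_2^2\le1\}\subset[-1,1]^3 .$$

Such configurations are familiar from the study of Minkowski sums; see, e.g., [18].

**The norms.** For $Y\subseteq\{1,\dots,n\}^2$, take as unit ball the convex hull of the cube $[-\frac14,\frac14]^3$ and the points $\pm v(s,s')$ with $(s,s')\in Y$. This ball contains the cube and lies in $\Lambda$, so $C=4$.

An extreme point of $\Lambda$ belongs to the hull only if it is one of the generating points. Hence $R(s,n+1+s')=1$ exactly when $(s,s')\in Y$. All pairs within a cluster are recurrent, and the remaining states recur only with themselves.

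Draw $\zeta_1,\dots,\zeta_\nu$ independently and uniformly from $\{h+1,\dots,2h\}$, and let

$$Y=\{(s,s+k):1\le k\le\nu,\ 1\le s\le3h,\ s\ne\zeta_k\}.$$

Then $P=P_0+P_1$. The part $P_0$ comes from within the clusters and does not depend on the $\zeta_k$. It has two lines of each length $m,\dots,n-1$. The part $P_1$ consists of $2\nu$ *hidden* lines, of lengths $\zeta_k-1$ and $3h-\zeta_k$. It follows that $K\le2n+2\nu=514\nu$ and $h\le L\le4h$.

**What the tests reveal.** Suppose the expected number of tests is at most $\tau=h^2/2^{14}$. Call $k$ *exposed* if the algorithm tests the gap at $\zeta_k$, or tests more than $h/16$ of its possible positions.

Fix the algorithm's random choices and all the other gaps. Until $\zeta_k$ is hit, the order in which its possible positions are tested does not depend on $\zeta_k$. It is therefore among the first $h/16$ tested positions with probability at most $1/16$. So the expected number of exposed $k$ is at most

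$$\frac\nu{16}+\frac{16\tau}h=\frac\nu8 .$$

Conditional on the random choices and all answers, an unexposed $\zeta_k$ is uniform on at least $15h/16$ values.

**The error.** Put $F=\hat P-P_0$, and call a run successful if $\|F-P_1\|_1\le\nu$. A successful run has $\|F\|_1\le3\nu$. We may thus replace $F$ by zero whenever $\|F\|_1>3\nu$, without changing which runs succeed.

With $F_+=\max\{F,0\}$, define

$$X=\sum_\ell P_1(\ell)\min\{1,F_+(\ell)\}.$$

Since $P_1$ is integer-valued, a successful run has

$$X\ge\sum_\ell\min\{P_1(\ell),F_+(\ell)\}\ge\|P_1\|_1-\|F-P_1\|_1\ge\nu .$$

An exposed $k$ contributes at most $2$ to $X$. For an unexposed $k$, each of its two lengths is conditionally uniform on at least $15h/16$ values. Its conditional expected contribution is thus at most $2\cdot3\nu/(15h/16)=0.1$.

Hence $\mathbb EX\le\nu/4+0.1\nu=0.35\nu$, and the success probability is at most $0.35$. Averaged over the gaps,

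$$\mathbb E\,e_P\ge\frac{0.65\,\nu}{514\,\nu}>10^{-3},$$

which contradicts the guarantee. ∎
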